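\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\jmp}{jmp}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sep}{sep}

\title{A short proof of the certified representation theorem\\ for unit circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soulignac characterized the proper circular-arc models that are equivalent to unit circular-arc models. He deduced that an equivalent unit model, or else a negative certificate, can be computed in linear time or in logspace. We give short and self-contained proofs of both the characterization and the algorithms. The algorithms come from the segment digraph of Lin and Szwarcfiter, whose positive circulations are the unit models. This digraph sends intervals of vertices to intervals of vertices. Hence its distances are computable in logspace and, when it is not strongly connected, the two ends of a trapped interval trace the two halves of Tucker's obstruction. The characterization by synthetic graphs also has a short proof once the circle is unrolled onto the line.

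\medskip\noindent\textbf{Keywords:} unit circular-arc graphs, representation problem, certifying algorithms, logspace, circulations.
\end{abstract}

\section{Introduction}

A \emph{proper circular-arc (PCA) model} is a finite family of arcs of a circle, none of which contains another. It is a \emph{unit circular-arc (UCA) model} if its arcs have equal lengths. Two models are \emph{equivalent} if their extremes occur in the same circular order. The \emph{representation problem} (\textsc{Rep}) asks for a UCA model equivalent to a given PCA model, or for a certificate that there is none.

For intervals of a line a unit model always exists~\cite{Roberts}. On the circle this fails, and Tucker~\cite{Tucker} identified the obstruction: an $(a,b)$-independent together with an $(x,y)$-circuit such that $a/b\geq x/y$. Dur\'an et al.~\cite{Duran} found this obstruction in quadratic time, and Kaplan and Nussbaum~\cite{KN} in linear time. By a different route, Lin and Szwarcfiter~\cite{LS} reduced the construction of a UCA model to a circulation problem. Their algorithm is linear, but it does not produce Tucker's obstruction when it fails. Kaplan and Nussbaum asked for a single algorithm that does both jobs, and K\"obler et al.~\cite{KKV} asked whether \textsc{Rep} is solvable in logspace.

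Soulignac~\cite{S} answered both questions. His main result has a structural half and an algorithmic half. The first is a list of seven equivalent statements that refines Tucker's theorem~\cite[Theorem~6]{S}. It is phrased in terms of the \emph{synthetic graph}, which Pirlot~\cite{Pirlot} had introduced for intervals. The second is a certifying algorithm for \textsc{Rep} that runs in linear time or in logspace~\cite[Theorem~10 and Section~6.1]{S}. The proof assigns a height to each arc, sorts the edges of the synthetic graph into ten kinds, and checks three exchange lemmas by tables of cases. The logspace version also embeds the synthetic graph in a torus, in order to call a reachability algorithm of Stolee and Vinodchandran~\cite{SV}.

Later, Soulignac and Terlisky~\cite{ST16,ST26} replaced the comparison of ratios with a test of whether two greedy cycles meet. Theirs is the simplest certifying algorithm that we know of. Its proof rests on Mitas' plane drawings~\cite{Mitas}, applied to many consecutive copies of the model, and the unit model is still built much as in~\cite{S}.

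\subsection{Contributions and outline}

We prove both halves of Soulignac's result without heights, greedy cycles, drawings or embeddings. No result of the works above is assumed.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:segment} presents the segment digraph. This digraph and its use for building unit models are due to Lin and Szwarcfiter~\cite{LS}; the few lines of proof are included. Soulignac remarks that it is not clear how to extract an obstruction from their method~\cite[Section~6]{S}. Lemma~\ref{lem:trap} does so in one paragraph, and Tucker's theorem follows in Section~\ref{sec:tucker}. Section~\ref{sec:algorithms} reads this proof as an algorithm, which runs in linear time and, by Lemma~\ref{lem:distance}, in logspace. As far as we know, Lemmas~\ref{lem:trap} and~\ref{lem:distance} provide new arguments, though both have familiar relatives. The former is a discrete version of the fact that a trapping arc locks the rotation number of a circle homeomorphism (cf.~\cite[Chapter~11]{KH}). The latter adapts the usual computation of distances in circular-arc graphs by repeatedly moving to the farthest neighbor.

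Section~\ref{sec:synthetic} proves the seven equivalences, with the original constants. It depends only on Section~\ref{sec:prelim}, and the algorithms no longer depend on it. There we keep Soulignac's order of implications and his idea of cancelling a nose against a hollow, and we use the bookkeeping of~\cite{ST16}. The gain is that, on the unrolled circle, the cancellation is a single chain of inequalities. Section~\ref{sec:remarks} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

Digraphs may have loops and parallel edges. A \emph{path} repeats no vertex, a \emph{closed walk} has at least one edge, and a \emph{cycle} is a closed walk that repeats only its first vertex. The edges of a closed walk can be partitioned into cycles. The weight of a walk is the sum of the weights of its edges. For integers $u<v$, we write $[u,v)=\{u,\ldots,v-1\}$.

Throughout, $\M$ is a PCA model with open arcs $A_1,\ldots,A_n$ on a circle $C$. Its $2n$ extremes are distinct, and the arcs are numbered in the clockwise order of their beginning points. (The further restrictions placed on $\M$ in~\cite{S} are not needed.) A \emph{$(c,\ell)$-CA model} has circumference $c$, arcs of length $\ell$, and extremes at distance at least $1$ from each other. It is \emph{integer} if $c$, $\ell$ and all its extremes are integers.

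We unroll $C$ onto the real line, as is done with finitely many copies in~\cite{ST16,ST26}. The arcs become intervals $(s_i,t_i)$, $i\in\Z$, where indices congruent modulo $n$ give copies of the same arc. Thus
\[
 s_{i+n}=s_i+|C|,\qquad t_{i+n}=t_i+|C|,\qquad s_i<t_i<s_{i+n}.
\]
Since no arc contains another, \emph{both $s_i$ and $t_i$ increase with $i$}. An ordered pair of extremes is \emph{consecutive} if the second is the next extreme to the right of the first.

Let $a,b\geq1$, and let $i_0,\ldots,i_a=i_0+bn$ be integers with $i_k<i_{k+1}\leq i_k+n$ for $0\leq k<a$. This sequence is
\begin{itemize}
 \item an \emph{$(a,b)$-independent} if $t_{i_k}<s_{i_{k+1}}$ for $0\leq k<a$, and
 \item an \emph{$(a,b)$-circuit} if $s_{i_{k+1}}<t_{i_k}$ for $0\leq k<a$.
\end{itemize}
On the circle, these are cyclic sequences of $a$ arcs that take $b$ turns, in which each arc begins outside (resp.\ inside) its predecessor.

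Algorithms receive $\M$ as the circular list of its extremes. As in~\cite{S}, an operation on words of $O(\log n)$ bits takes unit time. We use the standard fact that logspace computable functions are closed under composition.

\section{The segment digraph of a PCA model}\label{sec:segment}

A \emph{segment} is the open interval between two consecutive extremes. It lies in exactly one interval $(t_i,t_{i+1})$ and in exactly one interval $(s_j,s_{j+1})$, and we regard it as an edge $i\to j$. This defines a digraph $\tilde\D$ on $\Z$. Reducing modulo $n$ we obtain the \emph{segment digraph} $\D$, which has vertices $1,\ldots,n$ and one edge for each of the $2n$ segments of $C$.

A model equivalent to $\M$ amounts to a choice of a positive length for each edge of $\D$. Such a choice is a \emph{circulation} if, at every vertex, the entering edges and the leaving edges have the same total length.

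\begin{lemma}[\cite{LS}]\label{lem:circulation}
 A choice of positive lengths for the edges of $\D$ gives a UCA model if and only if it is a circulation.
\end{lemma}

\begin{proof}
 With the new lengths, the total leaving $i$ is $t_{i+1}-t_i$ and the total entering $i$ is $s_{i+1}-s_i$. These agree exactly when $t_{i+1}-s_{i+1}=t_i-s_i$.
\end{proof}

We need one more property of $\tilde\D$. Let $f(i)$ be the integer such that $s_{f(i)}<t_i<s_{f(i)+1}$. The out-neighbors of the vertices in $[u,v)$ are those $j$ for which $(s_j,s_{j+1})$ meets $(t_u,t_v)$. That is,
\begin{equation}\label{eq:interval}
 \text{the out-neighbors of $[u,v)$ in $\tilde\D$ form the interval $[f(u),f(v)+1)$.}
\end{equation}
So an interval that starts inside a set with no leaving edges can be followed forever inside that set. Its left end traces a circuit and its right end traces an independent.

\begin{lemma}\label{lem:trap}
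 If $\D$ is not strongly connected, then $\M$ has an $(a,b)$-independent and an $(a,b)$-circuit with the same $a\leq n$ and the same $b$.
\end{lemma}

\begin{proof}
 Some nonempty proper subset $X$ of the vertices of $\D$ is left by no edge. Call a \emph{run} a maximal interval $[u,v)$ of integers whose residues lie in $X$. The runs are finite and disjoint, and there are at most $n$ of them up to translation by multiples of $n$. By~\eqref{eq:interval}, all the out-neighbors of a run $[u,v)$ lie in a single run $[u',v')$, which we call its \emph{successor}. Then $u'\leq f(u)$ and $v'\geq f(v)+1$, that is,
 \begin{equation}\label{eq:trap}
  s_{u'}<t_u\qquad\text{and}\qquad t_v<s_{v'}.
 \end{equation}
 In particular $v<v'$ and $u'<u+n$, so the successor lies strictly between the runs $[u,v)$ and $[u+n,v+n)$.

 Take successors until a run repeats modulo $n$. This yields runs $[u_0,v_0),\ldots,[u_a,v_a)$, each the successor of the previous one, with $1\leq a\leq n$ and
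 \[u_a=u_0+bn,\qquad v_a=v_0+bn\]
 for some $b\geq1$. By~\eqref{eq:trap}, $u_0,\ldots,u_a$ is an $(a,b)$-circuit and $v_0,\ldots,v_a$ is an $(a,b)$-independent.
\end{proof}

\section{Tucker's characterization}\label{sec:tucker}

The two lemmas give the theorem of Tucker and that of Lin and Szwarcfiter in one cycle of implications.

\begin{theorem}\label{thm:tucker}
 For a PCA model $\M$ with $n$ arcs, the statements below are equivalent.
 \begin{enumerate}[(i)]
  \item Some UCA model is equivalent to $\M$.
  \item Every $(a,b)$-independent and every $(x,y)$-circuit of $\M$ satisfy $a/b<x/y$.
  \item $\D$ is strongly connected.
  \item Some integer $(c,\ell)$-CA model with $c<4n^2$ is equivalent to $\M$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 (i) $\Rightarrow$ (ii). Let the UCA model have circumference $c$ and arcs of length $\ell$. In it, $s_{i_{k+1}}-s_{i_k}$ is greater than $\ell$ along an independent and less than $\ell$ along a circuit. Summing gives $bc>a\ell$ and $yc<x\ell$, so $a/b<c/\ell<x/y$.

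 (ii) $\Rightarrow$ (iii). This follows from Lemma~\ref{lem:trap}.

 (iii) $\Rightarrow$ (iv). Take a spanning tree $T^+$ of $\D$ directed away from vertex $1$, and a spanning tree $T^-$ directed towards vertex $1$. For each edge $i\to j$, form the closed walk that goes from $1$ to $i$ in $T^+$, follows $i\to j$, and returns to $1$ in $T^-$. Let $w(\sigma)$ be the total number of times that these $2n$ walks traverse the edge $\sigma$. Then $w$ is a positive integer circulation of total length at most $2n(2n-1)$, and Lemma~\ref{lem:circulation} applies.

 (iv) $\Rightarrow$ (i) is immediate.
\end{proof}

\section{Certified construction of UCA models}\label{sec:algorithms}

The proof of Theorem~\ref{thm:tucker} is already an algorithm.
\begin{enumerate}
 \item If some vertex of $\D$ is unreachable from $1$, let $X$ be the set of vertices reachable from $1$. Otherwise, let $X$ be the set of vertices that cannot reach $1$. In both cases $X$ is a proper subset that no edge leaves.
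 \item If $X\neq\emptyset$, output the independent and the circuit of Lemma~\ref{lem:trap}.
 \item If $X=\emptyset$, then $\D$ is strongly connected. Compute $T^+$, $T^-$ and $w$, and output as extremes the partial sums of $w$ around the circle.
\end{enumerate}
The output of Step~2 is a negative certificate by implication (i) $\Rightarrow$ (ii) of Theorem~\ref{thm:tucker}, and it can be authenticated in $O(n)$ time.

\begin{theorem}\label{thm:linear}
 Given a PCA model, one can compute in $O(n)$ time either an equivalent integer $(c,\ell)$-CA model with $c<4n^2$, or an $(a,b)$-independent together with an $(a,b)$-circuit.
\end{theorem}

\begin{proof}
 We build $\D$, and $f$ modulo $n$, by walking around the circle while remembering the last beginning point and the last ending point. A forward and a backward search from vertex $1$ give $X$ and, if $X=\emptyset$, the two trees. In Step~2 we label each vertex of $X$ with its run, after which each of the at most $n$ successors costs $O(1)$ time.

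 In Step~3 we have $w(\sigma)=1+w^+(\sigma)+w^-(\sigma)$. Here $w^+(\sigma)$ is the sum of the out-degrees in $\D$ of the vertices that $\sigma$ separates from the root in $T^+$, and $w^-(\sigma)$ is the analogous sum of in-degrees for $T^-$. Each is $0$ if $\sigma$ is not in the corresponding tree. One pass over each tree, from the leaves to the root, computes all these sums.
\end{proof}

\subsection{The logspace implementation}

The only part of the algorithm that seems to need more than logarithmic space is the graph search. By~\eqref{eq:interval}, two integers suffice to store its frontier.

\begin{lemma}\label{lem:distance}
 The distance from $i$ to $j$ in $\D$ can be computed in logspace.
\end{lemma}

\begin{proof}
 The function $f$ is computable in logspace, as $f(i)-i$ is the number of beginning points in $(s_i,t_i)$. Put $u_0=i$, $v_0=i+1$, $u_{k+1}=f(u_k)$ and $v_{k+1}=f(v_k)+1$. By~\eqref{eq:interval}, $[u_k,v_k)$ is the set of ends of the walks of $\tilde\D$ that start at $i$ and have exactly $k$ edges. The distance is therefore the least $k<n$ for which $[u_k,v_k)$ contains an integer congruent to $j$ modulo $n$, and it is infinite if there is no such $k$. We store only $k$, $u_k$ and $v_k$, which are $O(n^2)$.
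\end{proof}

\begin{theorem}\label{thm:logspace}
 An output as in Theorem~\ref{thm:linear} can also be computed in deterministic logspace.
\end{theorem}

\begin{proof}
 The construction of $\D$ takes logspace, and Lemma~\ref{lem:distance} decides membership in $X$. In Step~2, the successor of $[u,v)$ is found by scanning in both directions from $f(u)$. After taking $n$ successors we are at a run that recurs modulo $n$. We remember it, and print the ends of the runs that follow until it returns.

 In Step~3, for each vertex $j\neq1$, let $T^+$ contain the first edge $i\to j$ such that the distance from $1$ to $i$ is less than that from $1$ to $j$. Define $T^-$ symmetrically, using distances to $1$. By Lemma~\ref{lem:distance}, both trees are computable in logspace. To find $w(\sigma)$ we take the edges $i\to j$ in turn, climb to the root from $i$ in $T^+$ and from $j$ in $T^-$, and count the occurrences of $\sigma$ on the resulting closed walks. One more counter gives the partial sums.
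\end{proof}

\section{The characterization by synthetic graphs}\label{sec:synthetic}

It remains to prove the structural half of Soulignac's result. Let $\tilde\Syn$ be the digraph on $\Z$ with the following edges and weights:
\begin{itemize}
 \item a \emph{step} $i\to i+1$, with $\jmp=0$, for every $i$;
 \item a \emph{nose} $i\to j$, with $\jmp=1$, whenever $t_i,s_j$ are consecutive;
 \item a \emph{hollow} $i\to j$, with $\jmp=-1$, whenever $s_i,t_j$ are consecutive.
\end{itemize}
Steps and noses satisfy $i<j\leq i+n$, while hollows satisfy $i-n<j\leq i$. Reducing modulo $n$ we obtain the \emph{synthetic graph} $\Syn$ on $\{1,\ldots,n\}$. An edge $i\to j$ of $\tilde\Syn$ with $1\leq i\leq n$ becomes an edge from $i$ to the vertex $j+n\ext$, and this defines its weight $\ext\in\{-1,0,1\}$. Thus a closed walk $W$ of $\Syn$ lifts to a walk of $\tilde\Syn$ from some $i$ to $i-n\ext(W)$. Given $c$ and $\ell$, each edge also gets the weight
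\[\sep=1+\ell\jmp+c\ext.\]

\begin{observation}[see~\cite{Pirlot,S}]\label{obs:sep}
 Let $z_i$, $i\in\Z$, be numbers with $z_{i+n}=z_i+c$. Move each $s_i$ to $z_i$ and each $t_i$ to $z_i+\ell$. The extremes keep their order, at distance at least $1$ from each other, if and only if
 \begin{equation}\label{eq:feasible}
  z_j\geq z_i+\sep(i\to j)\qquad\text{for every edge $i\to j$ of $\Syn$.}
 \end{equation}
\end{observation}

\begin{proof}
 In $\tilde\Syn$ these inequalities read $z_j\geq z_i+1+\ell\jmp(i\to j)$. The steps say that the $s_i$, and likewise the $t_i$, increase by at least $1$. The noses and hollows say the same of the consecutive pairs $t_i,s_j$ and $s_i,t_j$.
\end{proof}

A \emph{nose cycle} is a cycle of $\Syn$ without hollows. Its lift moves to the right, so it has $\ext<0$. A \emph{hollow cycle} is a cycle without noses that has $\ext\geq0$. It must contain a hollow, so it has $\jmp<0$. Define
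\[
 \rho_N=\max_{W\text{ nose cycle}}\frac{\jmp(W)}{-\ext(W)},\qquad
 \rho_H=\min_{W\text{ hollow cycle}}\frac{-\jmp(W)}{\ext(W)},
\]
where division by $0$ and an empty minimum give $\infty$. The steps form a nose cycle, hence $\rho_N\geq0$. Each edge gets the further weights
\[\len=\jmp+\rho_N\ext\qquad\text{and}\qquad\omega=(\len,\ext),\]
and pairs are ordered lexicographically. Let $\delta(j)$ be the maximum of $\omega$ over the paths of $\Syn$ from $1$ to $j$. The \emph{reduction} $\Red$ is the spanning subdigraph of $\Syn$ formed by the edges $i\to j$ with
\begin{equation}\label{eq:reduction}
 \delta(j)\leq\delta(i)+\omega(i\to j).
\end{equation}

These are the notions of~\cite{S} with the heights left out. There, each arc has an integer height $h(A_i)$, the ratios are $r=\rho_N-h(A_n)$ and $R=\rho_H-h(A_n)$, and the length factor of $i\to j$ is $\len(i\to j)+h(A_i)-h(A_j)$. The heights cancel on cycles and in~\eqref{eq:reduction}, and $r$ has the same denominators as $\rho_N$. So Theorem~\ref{thm:seven} below is~\cite[Theorem~6]{S}, statement by statement. Its proof needs one lemma, which takes the place of~\cite[Lemma~5]{S}.

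\begin{lemma}\label{lem:cancel}
 For every closed walk of $\Syn$ there is a closed walk with the same $\jmp$ and $\ext$ that has no noses or has no hollows.
\end{lemma}

\begin{proof}
 If the walk has both then, read cyclically, it has a nose followed by zero or more steps and a hollow. Lift this part to $\tilde\Syn$, with nose $i\to j$ and hollow $j'\to i'$. Then $t_i<s_j\leq s_{j'}<t_{i'}$, so $i<i'$. Replace this part with the steps from $i$ to $i'$. This removes one nose and one hollow and preserves $\jmp$ and $\ext$. Repeat.
\end{proof}

\begin{theorem}\label{thm:seven}
 Let $\M$ be a PCA model with $n$ arcs, and write $\rho_N=p/q$ with integers $p\geq0$ and $q\geq1$. Put $e=4n$, $\ell=qe^2-1$ and $c=(\ell+1)\rho_N+e$, and take $\sep$ with these values. The statements below are equivalent.
 \begin{enumerate}[(i)]
  \item Some UCA model is equivalent to $\M$.
  \item $\rho_N<\rho_H$.
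  \item Every hollow cycle has $\len<0$.
  \item Every cycle of $\Syn$ has $\omega<(0,0)$.
  \item $\Red$ has no cycles.
  \item For every $j$, some path of $\Red$ maximizes $\sep$ among all the walks of $\Syn$ from $1$ to $j$.
  \item Let $z_j$ be the maximum of $\sep$ over the paths of $\Syn$ from $1$ to $j$. The arcs $(z_j,z_j+\ell)$, taken modulo $c$, form an integer $(c,\ell)$-CA model equivalent to $\M$.
 \end{enumerate}
\end{theorem}

\begin{proof}
 (i) $\Rightarrow$ (ii). After scaling, the UCA model is a $(c',\ell')$-CA model. Apply Observation~\ref{obs:sep} with $c'$ and $\ell'$, and sum~\eqref{eq:feasible} along any cycle $W$ to get $\ell'\jmp(W)+c'\ext(W)<0$. Hence $\rho_N<c'/\ell'<\rho_H$.

 (ii) $\Rightarrow$ (iii). A hollow cycle has $\len=\jmp<0$ if $\ext=0$, and $\len\leq(\rho_N-\rho_H)\ext<0$ if $\ext>0$.

 (iii) $\Rightarrow$ (iv). A nose cycle has $\ext<0$, and $\len\leq0$ by the definition of $\rho_N$. A cycle without noses either is a hollow cycle, and has $\len<0$, or has $\ext<0$ and $\len\leq\jmp\leq0$. So all these cycles have $\omega<(0,0)$. By Lemma~\ref{lem:cancel}, the weight $\omega$ of any cycle is a nonempty sum of weights of such cycles.

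 (iv) $\Rightarrow$ (v). Summing~\eqref{eq:reduction} along a cycle of $\Red$ would give $\omega\geq(0,0)$.

 (v) $\Rightarrow$ (vi). For $j\neq1$, the last edge of a path attaining $\delta(j)$ satisfies~\eqref{eq:reduction}. As $\Red$ is acyclic, following such edges backwards leads to $1$. So $\Red$ has a path from $1$ to every $j$. Each such path has $\omega\geq\delta(j)$ by summing~\eqref{eq:reduction}, and hence $\omega=\delta(j)$. Let $Q_j$ be one with maximum $\sep$. As $Q_1$ has no edges, (vi) follows by summation along walks once we show that
 \[\sep(Q_j)\geq\sep(Q_i)+\sep(i\to j)\qquad\text{for every edge $i\to j$ of $\Syn$.}\]
 Let $W$ be $Q_i$ followed by $i\to j$. If this edge is in $\Red$, then $W$ is a path of the acyclic digraph $\Red$, and we are done. Otherwise $\omega(Q_j)=\delta(j)>\delta(i)+\omega(i\to j)=\omega(W)$. On every edge,
 \[\sep=e^2\,(q\len)+e\ext+(1-\jmp),\]
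 where $q\len$ is an integer, $|\ext|\leq1$ and $0\leq1-\jmp\leq2$. Both $Q_j$ and $W$ have at most $n$ edges. So $\sep(Q_j)-\sep(W)$ is at least $e^2-2ne-2n>0$ if their values of $\len$ differ, and at least $e-2n>0$ if they agree.

 (vi) $\Rightarrow$ (vii). By (vi), the integer $z_j$ is also the maximum of $\sep$ over the walks from $1$ to $j$. Therefore~\eqref{eq:feasible} holds, and Observation~\ref{obs:sep} applies.

 (vii) $\Rightarrow$ (i) is immediate.
\end{proof}

\section{Further remarks}\label{sec:remarks}

The arcs of a circuit cover the circle. A model that leaves some point uncovered thus satisfies Theorem~\ref{thm:tucker}(ii) vacuously, and we recover Roberts' theorem that proper interval graphs are unit interval graphs~\cite{Roberts}.

The model built in Section~\ref{sec:algorithms} is not the one in Theorem~\ref{thm:seven}(vii). Its circumference is less than $4n^2$, whereas both the linear time and the logspace algorithms of~\cite{S} use a circle of length $16pn^2+4n$. We make no attempt to minimize the circulation. The bounded and minimal representation problems, which are also studied in~\cite{S,ST16}, lie outside the scope of this article.

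\end{document}
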